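# KPZ by superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gubinelli and Perkowski that the periodic KPZ equation is globally well posed for every enhancement of the noise. The singular product is written as an absolutely convergent series, and one kernel estimate turns the equation into a quadratic fixed point problem. Global existence needs no further estimate, because every solution can be recovered from two solutions with small initial conditions. The same fixed point covers regular and singular initial conditions and the Burgers equation. We also include a concise construction of the enhanced white noise.

## 1 Introduction

We study the Kardar–Parisi–Zhang (KPZ) equation
$$\mathscr Lh=(Dh)^2-\infty+\xi,\qquad h(0)=h_0, \tag{1}$$
on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. Here $\mathscr L=\partial_t-\Delta$, $D=\partial_x$, and $\xi$ is a space-time white noise. In space the solution is as rough as a Brownian path, so the square has no classical meaning and a divergent constant must be subtracted.

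Bertini and Giacomin [BG] identified the physical solution through the Cole–Hopf transform. Hairer [H] gave the equation a pathwise meaning: up to a possible explosion time, $h$ is a continuous function of finitely many polynomials of the noise, its *enhancement*. Gubinelli and Perkowski [GP] rebuilt this theory with paracontrolled distributions [GIP] and excluded explosion pathwise. We take their main theorem to be the following.

*For every enhancement and every Hölder continuous $h_0$, equation (1) has a unique paracontrolled solution, defined for all times. It depends continuously on the data, and its supremum norm on $[0,T]$ is bounded in terms of $T$, $\|h_0\|_\infty$ and the norm of the enhancement.*

The precise statement is Theorem 5.2 below. It covers Theorems 3.5, 3.7, 4.2, 6.12 and 6.13, Corollaries 7.4 and 7.5, and Lemma 7.7 of [GP]. Since there is no explosion, we state continuity on fixed time intervals. We do not treat the other topics of [GP], such as lattice models and polymer measures.

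The proof in [GP] first develops the local theory twice, for regular and for singular initial conditions. It then solves the rough heat equation and justifies the Cole–Hopf transform for rough data, to show that only the supremum norm can explode. Finally it bounds that norm by stochastic control. Later proofs replace the last step by a comparison principle, but they still solve a second singular equation to recover regularity:

- Perkowski and Rosati [PR] use the rough heat equation.
- Zhang, Zhu and Zhu [ZZZ] use a paracontrolled Zvonkin transform.
- Sauer and Steele [SS] use a conjugated fixed point problem in a regularity structure.

These papers also reach the real line or more general equations, which we do not attempt.

Our aim is to show that on the circle no second equation is needed. For smooth noise, if $h$ and $h^0$ are solutions, then so is $\log(e^{h^0}+\delta e^h)$, and for small $\delta$ it starts close to $h^0$. The local theory for small initial conditions therefore controls the Hölder norm of every solution. Superposition is of course classical, but we have not seen it used in this way.

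Section 2 proves the two estimates that we need. In Section 3 we describe solutions by a condition on Littlewood–Paley blocks at each fixed time. The unknown then lies in a Banach space that does not depend on the noise, so Lipschitz dependence is automatic and solutions can be restarted and glued directly. The block estimate behind this condition occurs in the proof of the commutator lemma of [GIP]; see also [MP]. Commuting the heat integral with a paraproduct goes back to [CC, CaC].

Section 4 proves global existence. The bound on the supremum norm is the barrier argument of [ES, SS], and superposition supplies the rest. Regular initial conditions are reduced to singular ones by starting the equation earlier. This completes the solution theory, and Section 5 translates it into the spaces of [GP].

Section 6 constructs the enhancement of the white noise. It is not needed for Theorem 5.2. It follows the chaos expansions of [H, GP], with shorter bookkeeping in the spirit of [MWX].

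## 2 Estimates for the heat operator

### 2.1 Notation and conventions

We fix $\alpha\in(1/3,1/2)$ and $\beta\in(0,1)$. Time runs over $[0,T]$. Implicit constants may depend on exponents and on an upper bound for $T$, and $c>0$ may change from line to line. We write $If(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$.

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood–Paley blocks, with even symbols $\rho_j$, and let $S_j=\sum_{i<j}\Delta_i$. The space $\mathscr C^a$ has norm $\|f\|_a=\sup_j2^{ja}\|\Delta_jf\|_\infty$. For $a\in(0,1)$ it is the usual Hölder space. Set
$$f\prec g=g\succ f=\sum_jS_{j-1}f\,\Delta_jg,\qquad f\circ g=\sum_{|i-j|\le1}\Delta_if\,\Delta_jg .$$
The $j$-th term of $f\prec g$ has spectrum in an annulus of size $2^j$. We write $i\sim j$ if $|i-j|$ is at most a suitable fixed constant.

We use Bony's estimates [BCD, Theorems 2.82 and 2.85]:
$$\begin{gathered}\|f\prec g\|_b\lesssim\|f\|_\infty\|g\|_b,\qquad \|f\prec g\|_{a+b}\lesssim\|f\|_a\|g\|_b\quad(a<0),\\ \|f\circ g\|_{a+b}\lesssim\|f\|_a\|g\|_b\quad(a+b>0).\end{gathered}\tag{2}$$
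In particular $\|fg\|_{2\alpha-1}\lesssim\|f\|_\alpha\|g\|_{2\alpha-1}$. We also use [BCD, Lemmas 2.1 and 2.4],
$$\|D\Delta_jf\|_\infty\lesssim2^j\|\Delta_jf\|_\infty,\qquad\|e^{t\Delta}\Delta_jf\|_\infty\lesssim e^{-c4^jt}\|\Delta_jf\|_\infty,\tag{3}$$
and the elementary bound
$$\int_0^te^{-c4^j(t-s)}s^{-\gamma}\,ds\lesssim t^{-\gamma}\min(t,4^{-j}),\qquad0\le\gamma<1.\tag{4}$$

For $a\in(0,2)$ the space $\mathscr L^a$ has norm $\sup_t\|f(t)\|_a+\sup_{s<t}|t-s|^{-a/2}\|f(t)-f(s)\|_\infty$. We do not require time continuity in the norm $\|\cdot\|_a$, which fails already for the heat flow. The classical Schauder estimate reads
$$\|e^{t\Delta}v_0+If\|_{\mathscr L^a}\lesssim\|v_0\|_a+\sup_t\|f(t)\|_{a-2}.\tag{5}$$
Indeed, by (3) the $j$-th block is $O(2^{-ja})$ and its time derivative is $O(2^{j(2-a)})$. Summing $\min(2^j|t-s|^{(1+a)/2},2^{-ja})$ over $j$ shows that $D$ maps $\mathscr L^{1+a}$ boundedly into $\mathscr L^a$ for $a\in(0,1)$.

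### 2.2 Two weighted estimates

For $a\in(0,1)$ define
$$N_a(u)=\sup_{t>0}t^{\beta/2}\|u(t)\|_\infty+\sup_{0<s\le t,\;x,y}s^{(\beta+a)/2}\frac{|u(t,x)-u(s,y)|}{(\sqrt{t-s}+|x-y|)^a},$$
$$[f]_a=\sup_{t>0,\;j}t^{(1+\beta)/2}(1+2^j\sqrt t)^{a-1}\|\Delta_jf(t)\|_\infty .$$
The norm $[f]_a$ increases with $a$, and
$$[f]_a\le\sup_tt^{(\beta+a)/2}\|f(t)\|_{a-1},\qquad[f]_a\lesssim\sup_tt^{(1+\beta)/2}\|f(t)\|_\infty.\tag{6}$$

**Lemma 2.1.** *If $v=e^{t\Delta}v_0+If$ and $a\in(0,1)$, then*
$$\sup_t\|v(t)\|_{1-\beta}+N_a(Dv)\lesssim\|v_0\|_{1-\beta}+[f]_a .$$

*Proof.* Normalize the right side to $1$ and put $\lambda=2^j\sqrt t$. By (3) and (4),
$$2^j\|\Delta_jv(t)\|_\infty\lesssim t^{-\beta/2}\big(\lambda^\beta e^{-c\lambda^2}+\lambda(1+\lambda)^{-1-a}\big)\lesssim t^{-\beta/2}\min(\lambda^\beta,\lambda^{-a}).$$
Hence $\|v(t)\|_{1-\beta}\lesssim1$, $\|Dv(t)\|_\infty\lesssim t^{-\beta/2}$ and $\|Dv(t)\|_a\lesssim t^{-(\beta+a)/2}$.

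It remains to bound the time increments. For $s<t/2$ the bound on $\|Dv\|_\infty$ suffices. For $t/2\le s<t$, the equation gives
$$\|\partial_t\Delta_jDv(t)\|_\infty\lesssim t^{-1-\beta/2}(\lambda+\lambda^{2-a}).$$
Use this for the blocks with $\lambda^2\le t/(t-s)$, and the first display for the others. Both sums are $\lesssim t^{-(\beta+a)/2}(t-s)^{a/2}$. ∎

**Lemma 2.2.** *Let $Q=e^{t\Delta}Q(0)+DIX$. Then*
$$\big\|\Delta_jDI(g\prec X)(t)-g(t)\Delta_jQ(t)\big\|_\infty\lesssim2^{-2\alpha j}\,t^{-(\beta+\alpha)/2}N_\alpha(g)\Big(\sup_s\|X(s)\|_{\alpha-1}+\|Q(0)\|_\alpha\Big).$$

*Proof.* Normalize the last two factors to $1$. The term $g(t)\Delta_je^{t\Delta}Q(0)$ is $\lesssim t^{-\beta/2}2^{-\alpha j}e^{-c4^jt}$, which satisfies the claimed bound. The rest, evaluated at $x$, equals
$$\sum_{i\sim j}\int_0^t\!\int_{\mathbb R}p_j(t-s,x-y)\big(S_{i-1}g(s,y)-g(t,x)\big)\Delta_iX(s,y)\,dy\,ds,$$
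where $p_j(r,\cdot)$ is the kernel of $D\Delta_je^{r\Delta}$ on $\mathbb R$. Rescaling its symbol and integrating by parts twice gives
$$|p_j(r,y)|\lesssim4^je^{-c4^jr}(1+2^j|y|)^{-2}.$$
Moreover $|\Delta_iX|\lesssim2^{j(1-\alpha)}$ and
$$|S_{i-1}g(s,y)-g(t,x)|\lesssim s^{-(\beta+\alpha)/2}\big(2^{-j}+\sqrt{t-s}+|x-y|\big)^\alpha .$$
So the integral in $y$ is $\lesssim2^{j(2-2\alpha)}e^{-c4^j(t-s)}s^{-(\beta+\alpha)/2}$, and (4) concludes the proof. ∎

## 3 The KPZ and Burgers equations

### 3.1 Reduction to a single equation

We recall the enhancements of [GP], writing indices in place of trees. Given $\theta\in\mathscr LC^{\alpha/2}_{\rm loc}(\mathbb R,C^\infty)$ and $c_1,c_2\in\mathbb R$, solve
$$\begin{gathered}\mathscr LY=\theta,\qquad\mathscr LY_1=X^2-c_1,\qquad\mathscr LY_2=XX_1,\\ \mathscr LY_3=X_2\circ X+c_2/4,\qquad\mathscr LY_4=X_1^2-c_2,\end{gathered}$$
where $X=DY$ and $X_i=DY_i$. The initial values are $Y_i(0)=0$ and $Y(0)=\int_{-\infty}^0e^{-s\Delta}\Pi_{\ne0}\theta(s)\,ds$, where $\Pi_{\neq0}$ removes the spatial mean. Put $P=IX$, $Q=DP$ and $\eta=Q\circ X$.

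**Definition 3.1.** The space $\mathcal Y_{\rm kpz}$ is the closure of the set of tuples $\Theta(\theta,c_1,c_2)=(Y,Y_1,Y_2,Y_3,Y_4,\eta)$ in
$$\mathscr L^\alpha\times\mathscr L^{2\alpha}\times\mathscr L^{1+\alpha}\times\mathscr L^{1+2\alpha}\times\mathscr L^{1+2\alpha}\times C_T\mathscr C^{2\alpha-1}.$$
The space $\mathcal X_{\rm rbe}$ is the closure of the set of tuples $(X,X_1,X_2,X_3,X_4,\eta)$, with $\theta\in\mathscr LC(\mathbb R,C^\infty)$, in
$$C_T\mathscr C^{\alpha-1}\times C_T\mathscr C^{2\alpha-1}\times\mathscr L^\alpha\times\mathscr L^{2\alpha}\times\mathscr L^{2\alpha}\times C_T\mathscr C^{2\alpha-1}.$$

For $m\in\mathbb R$ set
$$\begin{gathered}A=2X_2+4X_3+X_4+m,\qquad B=X_1+A,\qquad G=2A,\\ F=2A\succ X+2(A-2X_2)\circ X+2X_1A+A^2,\end{gathered}\tag{7}$$
and consider the equation
$$\mathscr Lv=(Dv)^2+2(X+B)Dv+G\prec X+F,\qquad v(0)=v_0.\tag{8}$$
For smooth $\theta$, expanding the square gives two reductions.

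- Take $m=0$ and $v_0=h_0-Y(0)$. Then
$$h=Y+Y_1+2Y_2+4Y_3+Y_4+v\tag{9}$$
solves the KPZ equation $\mathscr Lh=(Dh)^2-c_1+\theta$, $h(0)=h_0$, exactly when $v$ solves (8).

- Write $U_0-X(0)=m+Dv_0$ with $v_0$ of mean zero. Then
$$U=X+B+Dv\tag{10}$$
solves the Burgers equation $\mathscr LU=D(U^2)+D\theta$, $U(0)=U_0$, exactly when $Dv$ solves the derivative of (8).

From now on we work with (8). Its *data* are tuples $\mathbf d=(X,Q,\eta,B,G,F)$, measurable in time, with $Q=e^{t\Delta}Q(0)+DIX$ and finite norm
$$\|\mathbf d\|=\|G\|_{\mathscr L^\alpha}+\sup_t\big(\|X\|_{\alpha-1}+\|Q\|_\alpha+\|\eta\|_{2\alpha-1}+\|B\|_{2\alpha-1}+\|F\|_{2\alpha-1}\big).$$
They form a linear space. We call $\mathbf d$ *smooth* if its entries lie in $C([0,T],C^\infty)$ and $\eta=Q\circ X$. We call it *admissible* if it is a limit of smooth data. By (2) and (5), formula (7) assigns admissible data to every enhancement and every $m$, and this assignment is Lipschitz on bounded sets.

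### 3.2 The notion of solution

With $u=Dv$, the only undefined term in (8) is $u\circ X$. The roughest part of the right side is $g\prec X$, where $g=2u+G$. Lemma 2.2 therefore suggests that
$$r_j=\Delta_ju-g\,\Delta_jQ\tag{11}$$
is of size $2^{-2\alpha j}$. For smooth data we have the identity
$$u\circ X=g\eta+\sum_{|i-j|\le1}r_j\,\Delta_iX.\tag{12}$$
The terms of this series should be of size $2^{j(1-3\alpha)}$, which is summable. We adopt (12) as the definition of the product.

For any function $u$ and any sequence of functions $r=(r_j)$, put $g=2u+G$ and
$$R=u^2+2Bu+2u\succ X+2g\eta+2\sum_{|i-j|\le1}r_j\Delta_iX+F,$$
$$\|(u,r)\|=N_\alpha(u)+\sup_{t>0,\;j}t^{\beta/2+\alpha}2^{2\alpha j}\|r_j(t)\|_\infty .$$

**Definition 3.2.** Let $v_0\in\mathscr C^{1-\beta}$. A function $v$ is a *solution* of (8) if the pair $z(v)=(Dv,r)$, with $r$ given by (11), has finite norm and
$$v=e^{t\Delta}v_0+I(g\prec X+R).\tag{13}$$

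Solutions on $[s,T]$ are defined by shifting time. Since (11) and $R$ involve only one time, a solution restricts to a solution on every subinterval. For the same reason, two solutions that agree on an overlap of positive length glue to a solution. For smooth $\mathbf d$ and $v_0$, a classical solution is a solution in this sense.

### 3.3 Small time intervals

**Proposition 3.3.** *For every $K\ge1$ there is $\tau=\tau(K)\in(0,1]$ with the following property. If $\|\mathbf d\|+\|v_0\|_{1-\beta}\le K$, then (8) has a solution on $[0,\tau\wedge T]$ with*
$$\sup_t\|v(t)\|_{1-\beta}+\|z(v)\|\lesssim K .$$
*In these norms $(v,z(v))$ is a Lipschitz function of $(\mathbf d,v_0)$. On any interval there is at most one solution.*

*Proof.* We treat the components of $z=(u,r)$ as independent unknowns on $[0,\tau]$. Let $\bar v$ be the right side of (13), and define $\bar z=(\bar u,\bar r)$ by
$$\bar u=D\bar v,\qquad\bar r_j=\Delta_j\bar u-g\Delta_jQ .$$
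Fixed points of $z\mapsto\bar z$ correspond exactly to solutions.

Let $M=\|z\|+\|\mathbf d\|$. By (2) and $3\alpha>1$, at time $t$ we have
$$\begin{aligned}\|g\prec X\|_{\alpha-1}&\lesssim M^2t^{-\beta/2},&\|Bu+u\succ X+g\eta\|_{2\alpha-1}&\lesssim M^2t^{-(\beta+\alpha)/2},\\ \|u^2\|_\infty&\le M^2t^{-\beta},&\sum_{|i-j|\le1}\|r_j\Delta_iX\|_\infty&\lesssim M^2t^{-\beta/2-\alpha}.\end{aligned}$$
Put $\kappa=\frac12\min(\alpha,1-2\alpha,1-\beta)$. By (6),
$$[g\prec X]_\alpha+[R-F]_{2\alpha}\lesssim\tau^\kappa M^2,\qquad[F]_{2\alpha}\le\|\mathbf d\|.$$
Lemma 2.1 with $a=\alpha$ now bounds $\bar v$ and $\bar u$. For $\bar r$ write
$$\bar r_j=\Delta_jD\big(e^{t\Delta}v_0+IR\big)+\big(\Delta_jDI(g\prec X)-g\Delta_jQ\big).$$
Lemma 2.1 with $a=2\alpha$ bounds the first term. Lemma 2.2 bounds the second, with a factor $\tau^{\alpha/2}$ to spare.

Apart from the contributions of $v_0$ and $F$, every term above is a bilinear expression in $(z,\mathbf d)$, and all the estimates used are bilinear. Thus
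$$\bar z=\Psi_1(v_0,F)+\Psi_2\big((z,\mathbf d),(z,\mathbf d)\big),$$
where $\Psi_1$ is linear of norm at most $C$ and $\Psi_2$ is bilinear of norm at most $C\tau^\kappa$. The same holds for $\bar v$ in the norm $\sup_t\|\cdot\|_{1-\beta}$. If $\tau^\kappa K$ is small, $z\mapsto\bar z$ maps the ball of radius $2CK$ to itself with Lipschitz constant at most $1/2$, and it is Lipschitz in $(\mathbf d,v_0)$. This proves existence and Lipschitz dependence.

Finally, suppose that two solutions agree up to time $s$. Restarted at $s$, they give two fixed points of finite norm. On a short enough interval the map is a contraction on a ball containing both, so they agree beyond $s$. ∎

**Corollary 3.4.** *Let $v,\tilde v$ be solutions on $[0,T]$ with data $\mathbf d,\tilde{\mathbf d}$. Assume that $\|\mathbf d\|+\sup_t\|v(t)\|_{1-\beta}\le K$, and likewise for $\tilde v$. Then $\|z(v)\|\le C(K,T)$ and*
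$$\sup_t\|v(t)-\tilde v(t)\|_{1-\beta}+\|z(v)-z(\tilde v)\|\le C(K,T)\big(\|\mathbf d-\tilde{\mathbf d}\|+\|v_0-\tilde v_0\|_{1-\beta}\big).$$

*Proof.* Apply Proposition 3.3 successively on $[n\tau/2,n\tau/2+\tau]\cap[0,T]$. For $n\ge1$ discard the initial piece of length $\tau/4$, where the weights degenerate. The remaining intervals still overlap and cover $[0,T]$. ∎

## 4 Superposition and global existence

**Lemma 4.1.** *Let $\mathbf d$ be smooth with $\|\mathbf d\|\le M$, and let $v_0,\tilde v_0$ be smooth. The corresponding solutions exist on $[0,T]$ and satisfy*
$$\begin{gathered}\min(v_0-\tilde v_0)\le v-\tilde v\le\max(v_0-\tilde v_0),\\ \|v(t)\|_\infty\le\|v_0\|_\infty+C(M,T),\qquad\|v(t)\|_{1-\beta}\le C(M,T,\|v_0\|_{1-\beta}).\end{gathered}\tag{14}$$

*Proof.* A function $v$ solves (8) classically if and only if $w=e^v$ solves
$$\mathscr Lw=2(X+B)Dw+(G\prec X+F)w.$$
This equation is linear with spatially smooth coefficients. It has unique global solutions, and it preserves order and strict positivity. This gives existence. Comparing $e^v$ with constant multiples of $e^{\tilde v}$ gives the first line of (14).

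Let $\tau=\tau(M+1)$. Choose $\delta>0$, depending only on a bound for $\|v_0\|_{1-\beta}$, such that
$$\|\log(1+\delta e^{v_0})\|_{1-\beta}\le1.$$
Let $v^0$ and $v^1$ be the solutions started from $0$ and from $\log(1+\delta e^{v_0})$. By Proposition 3.3, both are bounded in $\mathscr C^{1-\beta}$ on $[0,\tau]$ by a constant depending only on $M$. Comparison and linearity give
$$|v-v^0|\le\|v_0\|_\infty,\qquad e^v=\delta^{-1}\big(e^{v^1}-e^{v^0}\big).$$
The first relation bounds $v$ on $[0,\tau]$. The second bounds the Hölder norm of $e^v$, and hence that of $v$. Since $\tau$ does not depend on $v_0$, repeating the argument $\lceil T/\tau\rceil$ times proves (14). ∎

**Theorem 4.2.** *Let $\mathbf d$ be admissible and $v_0\in\mathscr C^{1-\beta}$. Then (8) has a unique solution on $[0,T]$. It satisfies (14), and $(\mathbf d,v_0)\mapsto(v,z(v))$ is Lipschitz on bounded sets.*

*If $v_0$ ranges over $\mathscr C^{1+2\alpha}$, then $z(v)$ is bounded and Lipschitz on bounded sets also in the unweighted norm $\|u\|_{\mathscr L^\alpha}+\sup_{t,j}2^{2\alpha j}\|r_j(t)\|_\infty$.*

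*Proof.* Let $v$ be a solution on $[0,T_1]\subset[0,T]$. Take smooth data $\mathbf d_n\to\mathbf d$, and let $v_n$ be the corresponding solutions started from $e^{\Delta/n}v_0$. These initial conditions are bounded in $\mathscr C^{1-\beta}$ and converge to $v_0$ in $\mathscr C^{1-\beta'}$ for $\beta<\beta'<1$. By Lemma 4.1, and Corollary 3.4 with exponent $\beta'$, we have $v_n\to v$ uniformly on $[0,T_1]\times\mathbb T$.

Hence (14) passes to the limit, with constants independent of $T_1$. Restarting shortly before $T_1$ therefore extends $v$ by a fixed amount of time, and finitely many steps reach $T$. Corollary 3.4 gives the Lipschitz bound.

Now let $v_0\in\mathscr C^{1+2\alpha}$. In our applications $Q(0)=0$, and we treat this case first. Extend the data to $[-1,0)$ by
$$X=Q=\eta=B=0,\qquad G=G(0),\qquad F=-\Delta v_0-(Dv_0)^2 .$$
The extension is Lipschitz in $(\mathbf d,v_0)$ on bounded sets, and the constant path $v_0$ is a solution on $[-1,0]$. By uniqueness, the local solution started from $v_0$ shortly before time $0$ equals $v_0$ until time $0$ and equals $v$ afterwards. So $v$ extends to a solution on $[-1,T]$. Apply Corollary 3.4, which does not require admissibility, on this interval. The weights are now powers of $1+t$, so they are bounded below on $[0,T]$. ∎

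The second assertion of the theorem is to be read with the normalization $Q(0)=0$, which holds for all data given by (7). Data with $Q(0)\neq0$ serve only for restarting, and we make no unweighted claim for them.

## 5 Relation with paracontrolled solutions

We recall the spaces of [GP]. Fix a smooth probability density $\phi$ with compact support in $\mathbb R_+$, and set
$$g\prec\!\!\!\prec Z=\sum_jg_j\Delta_jZ,\qquad g_j(t)=\int4^j\phi(4^j(t-s))S_{j-1}g(s)\,ds .$$
For $s<0$ one puts $g(s)=g(0)$ in the regular setting and $g(s)=0$ in the singular one. Paracontrolled distributions have the form
$$U=X+X_1+2X_2+U^Q,\quad U^Q=g\prec\!\!\!\prec Q+U^\sharp,\qquad h=Y+Y_1+2Y_2+g\prec\!\!\!\prec P+h^\sharp .$$

- The space $\mathscr D_{\rm rbe}$ requires $(g,U^\sharp)\in\mathscr L^\alpha\times\mathscr L^{2\alpha}$.
- The space $\mathscr D_{\rm kpz}$ requires $(g,h^\sharp)\in\mathscr L^\alpha\times\mathscr L^{1+2\alpha}$.
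- The singular space $\mathscr D^{\exp}_{\rm rbe}$ requires that $t^{(\beta+\alpha)/2}g\in\mathscr L^\alpha$ and $t^{\beta/2+\alpha}U^\sharp\in\mathscr L^{2\alpha}$, both vanishing at $t=0$.
- The space $\mathscr D^{\exp}_{\rm kpz}$ is defined in [GP] by analogy. We take it to consist of the continuous $h$ with $Dh\in\mathscr D^{\exp}_{\rm rbe}$.

The norm of $\mathscr D^{\exp}_{\rm rbe}$ is equivalent to $N_\alpha(g)+N_{2\alpha}(U^\sharp)$, because $(t^\gamma-s^\gamma)t^{-\beta/2}\le(t-s)^{a/2}$ for $\gamma=(\beta+a)/2$.

A *paracontrolled solution* satisfies $g=2U^Q+4X_2$, with $U=Dh$ in the KPZ case, and solves the mild equation with the square expanded. Every product is then given by the enhancement or by (2), except
$$U^Q\circ X:=(U^Q-g\prec Q)\circ X+C(g,Q,X)+g\eta.\tag{15}$$
Here $C$ is the continuous extension of $(g\prec Q)\circ X-g(Q\circ X)$ from smooth arguments.

**Lemma 5.1.** *Let $\sup_t\|X(t)\|_{\alpha-1}\le1$. In the singular setting assume $N_\alpha(g)\le1$ and put $\omega(t)=t^{-(\beta+\alpha)/2}$. In the regular setting assume $\|g\|_{\mathscr L^\alpha}\le1$ and put $\omega=1$. At time $t$ the following quantities are $\lesssim\omega(t)$:*

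1. *$\sup_j2^{2\alpha j}\|\Delta_j(g\prec\!\!\!\prec Q)-g\Delta_jQ\|_\infty$, and the same with $\prec$ in place of $\prec\!\!\!\prec$;*
2. *$\|D(g\prec\!\!\!\prec P)-g\prec\!\!\!\prec Q\|_{2\alpha}$;*
3. *$\|\mathscr L(g\prec\!\!\!\prec P)-g\prec X\|_{2\alpha-1}$;*
4. *$\|\mathscr L(g\prec\!\!\!\prec Q)-D(g\prec X)\|_{2\alpha-2}$.*

*Proof.* Since $g_j$ averages $g$ at parabolic scale $2^{-j}$,
$$\|g_j-g\|_\infty+2^{-j}\|Dg_j\|_\infty+4^{-j}\|\mathscr Lg_j\|_\infty\lesssim\omega(t)2^{-\alpha j}.$$
In the singular setting this follows from the Hölder bound on $[t/2,t]$ when $4^jt$ is large. Otherwise it follows from $|g(s)|\le s^{-\beta/2}$ and $t^{\alpha/2}\lesssim2^{-\alpha j}$. The first two bounds also hold for $S_{j-1}g$ in place of $g_j$.

Let $\check\rho_j$ be the kernel of $\Delta_j$. The difference in 1 equals
$$\sum_{i\sim j}\int\check\rho_j(x-y)\big(g_i(y)-g(x)\big)\Delta_iQ(y)\,dy,$$
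with $S_{i-1}g$ replacing $g_i$ in the case of $\prec$. This gives the bound. The differences in 2 and 3 are
$$\sum_jDg_j\,\Delta_jP,\qquad\sum_j\big((g_j-S_{j-1}g)\Delta_jX+\mathscr Lg_j\,\Delta_jP-2Dg_j\,\Delta_jQ\big).$$
For 4, replace $X,P,Q$ in the last sum by their derivatives and subtract $\sum_jDS_{j-1}g\,\Delta_jX$. All summands have spectrum in annuli, and they have the required size because $\|\Delta_jP\|_\infty\lesssim2^{-j(1+\alpha)}$. ∎

**Theorem 5.2.** *Let $\alpha\in(1/3,1/2)$, $\beta\in[1-\alpha,1)$ and $T>0$.*

1. *For every $\mathbb Y\in\mathcal Y_{\rm kpz}$ and $h_0\in\mathscr C^{1-\beta}$, the KPZ equation has a unique paracontrolled solution in $\mathscr D^{\exp}_{\rm kpz}$ on $[0,T]$. If $h_0-Y(0)\in\mathscr C^{1+2\alpha}$, the same holds in $\mathscr D_{\rm kpz}$.*
2. *For every $\mathbb X\in\mathcal X_{\rm rbe}$ and $U_0\in\mathscr C^{-\beta}$, the Burgers equation has a unique paracontrolled solution in $\mathscr D^{\exp}_{\rm rbe}$ on $[0,T]$. If $U_0-X(0)\in\mathscr C^{2\alpha}$, the same holds in $\mathscr D_{\rm rbe}$. If $\mathbb X$ is derived from $\mathbb Y$ and $U_0=Dh_0$, then $U=Dh$.*
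3. *In each case the paracontrolled components depend on the enhancement and the initial condition in a way that is Lipschitz on bounded sets, for the stated norms. So does $h$ in the norm $\sup_t\|h(t)\|_{1-\beta}$. For smooth data the solutions are the classical ones.*
4. *We have $\sup_t\|h(t)\|_\infty\le\|h_0\|_\infty+C(T,\|\mathbb Y\|)$. Two solutions with the same enhancement satisfy $\min(h_0-\tilde h_0)\le h-\tilde h\le\max(h_0-\tilde h_0)$.*

*Proof.* Under (9) and (10) we have
$$U^Q=Dv+(A-2X_2),\qquad A-2X_2\in\mathscr L^{2\alpha},\qquad2U^Q+4X_2=2Dv+G.$$
So the two meanings of $g$ agree. For smooth arguments,
$$C(g,Q,X)=\sum_{|i-j|\le1}\big(\Delta_j(g\prec Q)-g\Delta_jQ\big)\Delta_iX,$$
and by Lemma 5.1(1) this series is the continuous extension. Hence (15) is the sum of (12) and the classical term $(A-2X_2)\circ X$. The two formulations of the equation thus coincide, and it remains to compare the norms.

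*Uniqueness.* Given a paracontrolled solution, the function $u=(g-G)/2$ has $N_\alpha(u)<\infty$, and
$$r_j=\big(\Delta_j(g\prec\!\!\!\prec Q)-g\Delta_jQ\big)+\Delta_j(U^\sharp-A+2X_2).$$
So $\|(u,r)\|<\infty$ by Lemma 5.1(1). In the case of $\mathscr D_{\rm kpz}$, Lemma 5.1(2) shows that $U^\sharp$ is bounded in $\mathscr C^{2\alpha}$, as needed here. For KPZ define $v$ by (9). For Burgers define it as the right side of (13), so that $Dv=u$. In both cases $v$ is a solution of (8), and Proposition 3.3 applies.

*Existence.* Take $v$ from Theorem 4.2 and define $h$ and $U$ by (9) and (10). Then
$$\mathscr L(Dv-g\prec\!\!\!\prec Q)=DR+\big(D(g\prec X)-\mathscr L(g\prec\!\!\!\prec Q)\big),$$
with initial value $Dv_0$. The bracket has spatial mean zero. By Lemma 5.1(4) it therefore equals $D\tilde R$ with $[\tilde R]_{2\alpha}<\infty$, and Lemma 2.1 gives $N_{2\alpha}(U^\sharp)<\infty$.

In the regular setting $v_0\in\mathscr C^{1+2\alpha}$ and $Q(0)=0$. By the second part of Theorem 4.2, $g\in\mathscr L^\alpha$ and $R$ is bounded in $\mathscr C^{2\alpha-1}$. Then (5) gives $U^\sharp\in\mathscr L^{2\alpha}$. Likewise Lemma 5.1(3) and (5) give
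$$h^\sharp=4Y_3+Y_4+(v-g\prec\!\!\!\prec P)\in\mathscr L^{1+2\alpha}.$$

All these expressions are sums of bounded linear and bilinear functions of the enhancement, $\mathbf d$, $v_0$ and $z(v)$. So assertion 3 follows from Theorem 4.2. Assertion 4 follows from (9) and (14). ∎

## 6 Enhancing the white noise

**Theorem 6.1.** *Let $\xi$ be a space-time white noise and let $\varphi\in C_c^1(\mathbb R)$ be even with $\varphi(0)=1$. Put $c_1^\varepsilon=(4\pi\varepsilon)^{-1}\int\varphi^2$. There are constants $c_2^\varepsilon$ such that $\Theta(\varphi(\varepsilon D)\xi,c_1^\varepsilon,c_2^\varepsilon)$ converges in $L^p(\Omega,\mathcal Y_{\rm kpz})$ for all $p,T<\infty$. The limit does not depend on $\varphi$.*

Here $\varphi(\varepsilon D)$ multiplies the $k$-th Fourier mode by $\varphi(\varepsilon k)$. Together with Theorem 5.2, this shows that the renormalized classical solutions converge in probability on every bounded time interval.

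### 6.1 Profiles

We suppress $\varepsilon$ and write $X=\sum_{k\ne0}\varphi(\varepsilon k)W_k(t)e^{ikx}$, where
$$\mathbb E[W_k(t)W_\ell(s)]=(4\pi)^{-1}\mathbf 1_{k+\ell=0}\,e^{-k^2|t-s|}.$$
Put $m_k=\mathbf 1_{k\neq0}\varphi(\varepsilon k)^2/4\pi$, $\langle k\rangle=1+|k|$ and $E_k=e^{-ck^2|r|}$, and let $\delta>0$ be arbitrarily small.

The symbol $\psi(k,\ell)=\sum_{|i-j|\le1}\rho_i(k)\rho_j(\ell)$ of the resonant product is bounded and even in each variable. It vanishes unless $\langle k\rangle\simeq\langle\ell\rangle$, and it satisfies $\psi(k,k)=1$ and $|k\,\partial_k\psi|\lesssim1$.

By Wick's formula, each field below is its mean plus finitely many terms $Z$ with Fourier coefficients
$$\hat Z(t,k)=\sum_{k_1+\dots+k_n=k}\int{:}W_{k_1}(s_1)\cdots W_{k_n}(s_n){:}\;\mu^\varepsilon_{t,k_1,\dots,k_n}(ds),\qquad1\le n\le4.$$
In each case $\mu^\varepsilon$ will have a bounded, pointwise convergent density with respect to a positive measure $\mu$ independent of $\varepsilon$. The limit of $\mu^\varepsilon$ will not depend on $\varphi$. We say that $Z$ has *profile* $\Gamma(r,k)$ if
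$$\sum_{k_1+\dots+k_n=k}\iint\prod_ie^{-k_i^2|s_i-s_i'|}\,\mu_{t,k_1,\dots,k_n}(ds)\,\mu_{t',k_1,\dots,k_n}(ds')\lesssim\Gamma(t-t',k).$$
Symmetrizing a kernel does not increase its $L^2$ norm. So for every measure $w$ on $[0,T]$,
$$\mathbb E\Big|\int\hat Z(t,k)\,w(dt)\Big|^2\lesssim\iint\Gamma(t-t',k)\,|w|(dt)\,|w|(dt').\tag{16}$$
When the right side is finite, the random variable converges in $L^2$ as $\varepsilon\to0$, by dominated convergence.

We need three rules.

(a) The profile of a Wick product $\diamond$ is the convolution in $k$ of the two profiles. In a resonant product the sum is restricted to the support of $\psi$.

(b) For $0\le\nu<1$, the operator $DI$ turns the profile $|r|^{-\nu}E_k$ into $\langle k\rangle^{2\nu-2}E_k$. This follows by integrating twice against $|k|e^{-k^2s}\mathbf 1_{s>0}$.

(c) Define $\widehat{\mathcal VZ}(t,k)=\int_0^tV(s,k)\hat Z(t-s,k)\,ds$, where
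$$V(s,k)=\sum_\ell m_\ell\,i(k+\ell)e^{-((k+\ell)^2+\ell^2)s}.$$
Define $\mathcal V_\circ$ by inserting $\psi(k+\ell,\ell)$ in the sum. Both operators preserve the profiles $\langle k\rangle^{-b}E_k$.

To prove (c), pair the terms $\ell$ and $-\ell$. The function $n\mapsto ne^{-n^2s}$, with or without the factor $\psi(n,\ell)$, is odd and uniformly Lipschitz. Hence each pair is $\lesssim|k|e^{-\ell^2s}$. It is also $\lesssim s^{-1/2}e^{-k^2s/4-\ell^2s/2}$. Using the first bound for $k^2s\le1$ and the second otherwise, we get
$$|V(s,k)|\lesssim|k|s^{-1/2}e^{-k^2s/4},\tag{17}$$
and the paired series converges as $\varepsilon\to0$ by dominated convergence. The bound (17) implies (c).

### 6.2 Chaos decomposition

We have $X^2=X\diamond X+\sum_km_k$ and $XX_1=X\diamond X_1+2\mathcal VX$. The rules give, in order, the following profiles for the terms of each field.

| Field | $X$ | $X\diamond X$ | $X_1$ | $XX_1$ | $X_2$ |
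|---|---|---|---|---|---|
| Profile | $E_k$ | $\lvert r\rvert^{-1/2}E_k$ | $\langle k\rangle^{-1}E_k$ | $\lvert r\rvert^{-\delta}E_k$ | $\langle k\rangle^{2\delta-2}E_k$ |

We claim that all random terms of $X_1^2$ and $X_2\circ X$ have profile $\langle k\rangle^{2\delta-1}$. For the Wick products this follows from (a). Contracting the outer $X$ in $X_2\circ X$ with the factor $X$ of $X\diamond X_1$ gives $\mathcal V_\circ X_1$, which is covered by (c).

The remaining terms lie in the second chaos. They arise from one contraction between the two factors of $X_1^2$, or between the outer $X$ and the field $X_1$ inside $X_2$. Let $k_1$ be the frequency of the earlier uncontracted factor. Integrating the two time variables bounds the mass of $\mu$, respectively, by constant multiples of
$$\sum_{\ell\ne0}\frac{|\ell|\,|k-\ell|}{(\ell^2+(k-\ell)^2)(\ell^2+(k_1-\ell)^2)},\qquad\sum_{\ell\ne0}\frac{|k+\ell|\,|k_1+\ell|}{(\ell^2+(k+\ell)^2)(\ell^2+(k_1+\ell)^2)}.$$
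Both sums are
$$\lesssim\sum_{\ell\ne0}\frac1{(|k|+|\ell|)(|k_1|+|\ell|)}\lesssim(|k|+|k_1|)^{\delta-1}.$$
Summing the squares over $k_1\neq0$ proves the claim.

### 6.3 Regularity

Suppose that $Z$ has profile $|r|^{-\nu}\langle k\rangle^{-b}$, with $\nu,b\in[0,1)$. Write
$$IZ(t)-IZ(s)=\int_s^te^{(t-r)\Delta}Z(r)\,dr+(e^{(t-s)\Delta}-1)IZ(s).$$
By (16), the $k$-th coefficient of this increment has variance $\lesssim\langle k\rangle^{-b}\min(|t-s|,\langle k\rangle^{-2})^{2-\nu}$. Different modes are orthogonal, so
$$\mathbb E\big|\Delta_j(IZ(t)-IZ(s))(x)\big|^2\lesssim\min(|t-s|,4^{-j})^a,\qquad a=\tfrac{3+b}2-\nu.$$
Gaussian hypercontractivity, Besov embedding and Kolmogorov's criterion then bound all moments of $\|IZ\|_{\mathscr L^{a'}}$ for $a'<a$, uniformly in $\varepsilon$.

For the centered parts of $Y_1$, $Y_2$, $Y_3$ and $Y_4$ we obtain $a=1$, $\frac32-\delta$, $2-\delta$ and $2-\delta$. The Gaussian field $Y$ satisfies the corresponding bounds with $a=\frac12$, by its explicit covariance.

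The mean of $Q\circ X$ is the sum of an odd function of the frequency, so it vanishes. The variances of $\hat X(t,\ell)$ and $\ell\hat Q(t,\ell)$ are bounded, and their increments have variance $\lesssim(\ell^2|t-s|)^\delta$. So the increments of the $k$-th coefficient of $Q\circ X$ have variance
$$\lesssim\sum_{|\ell|\gtrsim\langle k\rangle}\ell^{-2}(\ell^2|t-s|)^\delta\lesssim\langle k\rangle^{2\delta-1}|t-s|^\delta.$$
Since $Q(0)=0$, the field $Q\circ X$ has bounded moments in $C^{\delta/4}([0,T],\mathscr C^{-2\delta})$.

For small $\delta$, all these spaces embed compactly into those of Definition 3.1. Each Fourier coefficient converges in $L^2$ at each time. Hence the centered fields converge in every $L^p$.

### 6.4 The constants

It remains to treat the means. That of $Y_2$ vanishes. By Euler's summation formula and the Riemann–Lebesgue lemma,
$$\sum_{k\in\mathbb Z}\varphi^2(\varepsilon k)-\frac1\varepsilon\int\varphi^2=\int(\varphi^2)'(x)\big(\{x/\varepsilon\}-\tfrac12\big)\,dx\longrightarrow0.$$
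Thus $\mathbb E[X^2]-c_1^\varepsilon\to-1/4\pi$, which settles $Y_1$.

Write $n=k+\ell$ and $q=k^2+\ell^2+n^2$. Integrating over $a,b\ge0$, we have
$$e_3(t):=\mathbb E[X_2\circ X(t)]=2\sum_km_k\,ik\iint_{a+b\le t}e^{-2k^2a-k^2b}V(b,k)\,da\,db,$$
$$e_4(t):=\mathbb E[X_1(t)^2]=4\sum_{k,\ell}m_km_\ell\,n^2\iint_{a+b\le t}e^{-2n^2a-qb}\,da\,db.$$
Using (17) for $e_3$, and $\sum_{k+\ell=n}q^{-1}\lesssim|n|^{-1}$ for $e_4$, we find
$$|e_i(t)-e_i(\infty)|\lesssim\sum_{n\ne0}|n|^{-1}e^{-n^2t/2}\lesssim t^{-\delta},\qquad i=3,4.$$
By dominated convergence these differences have limits independent of $\varphi$. Their time integrals therefore converge in $C^{1-2\delta}([0,T])$.

Choose $c_2^\varepsilon=e_4(\infty)$. This settles $Y_4$, and for $Y_3$ we only need $4e_3(\infty)+e_4(\infty)$ to converge. Symmetrize in $k,\ell$ and use $n^2-k\ell=q/2$ and $\sum_{k\neq0}m_k/k=0$. This gives
$$4e_3(\infty)+e_4(\infty)=2\sum_{k,\ell,n\ne0}\frac{m_km_\ell}q\Big(1-\frac{n^2}{k\ell}\Big)=-\sum_{k,\ell,n\ne0}\frac{m_km_\ell}{k\ell}=-\sum_{k\ne0}\frac{m_k^2}{k^2}\longrightarrow-\frac1{48}.$$
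This proves Theorem 6.1. ∎
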